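\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On complete families of bricks and the representation type of algebras}
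\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize strict wildness geometrically for all finite-dimensional algebras over an algebraically closed field of characteristic zero. If $A$ is not strictly wild, then a projective variety carrying a family of pairwise non-isomorphic bricks is a point or $\PP^1$. If $A$ is strictly wild, then every projective variety carries such a family. No stability condition is assumed. We also show that, over an algebra which is not strictly wild, every curve of stable modules comes from a tame concealed or a tubular algebra, degenerate members included. In particular, the numbers $p(x)$ of stable factors at the points of the normalized curve satisfy $\sum_x(1-1/p(x))\leq 2$.

Both results come from one vanishing theorem: the vector bundle underlying the family has no self-extensions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
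\tableofcontents

\section{Introduction}\label{intro-sec}

The ground field $k$ is algebraically closed of characteristic zero, and $A=kQ/I$ is a finite-dimensional algebra. Modules are left modules, of finite dimension unless we say otherwise. A \emph{brick}, or Schur module, is a module with endomorphism algebra $k$.

Drozd's theorem \cite{Dro} divides algebras into tame and wild ones, and it is natural to ask how much of this division is visible in the geometry of modules. Chindris \cite{Chi} proved that a tilted algebra is tame exactly when the moduli spaces of its stable components are points or projective lines, and exactly when they are smooth. This confirmed a conjecture of Weyman for tilted algebras. Moduli spaces have since been determined for further classes of tame algebras, such as quasi-tilted \cite{Bob} and special biserial ones \cite{CCKW}, in each case with the help of a detailed knowledge of the modules.

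For arbitrary algebras the question has to be adjusted. Stable modules are bricks, and a wild local algebra has only one brick. The kind of wildness that bricks can see is \emph{strict wildness}: the existence of a fully faithful exact functor $\module(B)\to\module(A)$ for every finite-dimensional algebra $B$. On the other side, Bodnarchuk and Drozd \cite{BD} introduced brick-tameness, which asks that the bricks of each dimension lie, up to finitely many, on finitely many rational curves. Under this assumption the components of moduli spaces are rational \cite{CC, CK}. Here we assume only that $A$ is not strictly wild.

Let us say that an irreducible variety \emph{parametrizes bricks} if it carries a family of $A$-modules whose members are pairwise non-isomorphic bricks. Our first result is a tame--wild dichotomy for complete families of bricks.

\begin{theorem}\label{dichotomy-thm}
The following conditions on a finite-dimensional algebra $A$ are equivalent:
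\begin{enumerate}
\item $A$ is not strictly wild;
\item every projective variety that parametrizes bricks is a point or $\PP^1$;
\item every projective variety that parametrizes bricks is smooth;
\item every projective variety that parametrizes bricks has function field $k$ or $k(x)$;
\item some projective variety does not parametrize bricks.
\end{enumerate}
When they hold, each family of pairwise non-isomorphic bricks over $\PP^1$ is a linear pencil: there are modules $P,R$ and classes $\xi,\eta\in\Ext^1_A(R,P)$ such that, for all $[s:t]\in\PP^1$, the member at $[s:t]$ is the extension with class $s\xi+t\eta$.
\end{theorem}

The bricks in this theorem need not be stable for any weight, and they are not assumed to be Hom-orthogonal. For the algebras considered in \cite{Chi}, we obtain a description of tameness itself.

\begin{corollary}\label{tilted-cor}
A tilted or strongly simply connected algebra is tame if and only if it satisfies the conditions of Theorem \ref{dichotomy-thm}.
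\end{corollary}

A main ingredient of \cite{Chi} is a theorem of Bobi\'nski and Skowro\'nski \cite{BS}: over a tame quasi-tilted algebra, the support of an isotropic generic root is tame concealed or tubular. Our second result shows that these two classes of algebras account for the curves of stable modules over every algebra that is not strictly wild. We write $\M(A,\dd)^{ss}_\theta$ for King's moduli space \cite{K}. Its points correspond to $\theta$-polystable modules.

\begin{theorem}\label{tubular-thm}
Assume that $A$ is not strictly wild. Let $Y\subseteq\M(A,\dd)^{ss}_\theta$ be an irreducible closed subvariety of positive dimension that meets the stable locus. Then $Y$ is a curve with normalization $\PP^1$. For $x\in\PP^1$, let $p(x)$ be the number of stable summands, counted with multiplicity, of the polystable module at $x$. The following statements hold.
\begin{enumerate}
\item[(a)] $\displaystyle\sum_{x\in\PP^1}\Bigl(1-\frac1{p(x)}\Bigr)\leq 2$.
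\item[(b)] There are an algebra $B$, a separating family $(\mathcal T_x)_{x\in\PP^1}$ of stable tubes in $\module(B)$ of ranks $p(x)$, and an $A$-$B$-bimodule $N$, projective over $B$, such that $N\otimes_B-$ takes the modules on the mouth of $\mathcal T_x$ to the $p(x)$ stable summands at $x$. The algebra $B$ is tame concealed if the inequality in {\rm(a)} is strict, and tubular otherwise.
\item[(c)] If equality holds in {\rm(a)}, then for arbitrarily large $n$ there are infinitely many pairwise Hom-orthogonal bricks of dimension $n$.
\end{enumerate}
\end{theorem}

Thus a curve of stable modules degenerates at no more than four points, and at most two of the numbers $p(x)$ exceed six. The bound is sharp: all the types allowed by (a) occur for canonical algebras (see \cite{DL}). Weighted projective lines were realized as moduli stacks of modules over canonical and concealed-canonical algebras in \cite{AU, CL}. In Theorem \ref{tubular-thm} the algebra is given, and the weighted line is constructed from its modules.

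Both theorems rest on the next one. A family over a curve is \emph{good} if its general member is a brick with no non-zero map to any other fibre; see Definition \ref{good-def} for the precise statement.

\begin{theorem}\label{rigid-thm}
Assume that $A$ is not strictly wild. Let $\XX$ be an irreducible projective curve, possibly singular, or a weighted projective line, and let $V$ be a good family of $A$-modules over $\XX$. Then $V$ is rigid as a vector bundle: $\Ext^1_{\XX}(V,V)=0$.
\end{theorem}

By Serre duality, a self-extension of $V$ gives a non-zero Higgs field. From it we construct a module that is Hom-orthogonal to almost all members of the family but has extensions with them, and such a module forces strict wildness.

We should be clear about the scope of these results. Completeness enters through Serre duality, and we make no claim about bricks parametrized by non-complete varieties. Theorem \ref{tubular-thm} describes the normalization of $Y$. Finally, we study families that exist. Whether every algebra with infinitely many bricks has infinitely many of one dimension is a different question, which we do not settle; see \cite{MP2} for recent progress.

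In Section \ref{background-sec}, we collect some facts on families of modules. Theorem \ref{rigid-thm} is proved in Section \ref{rigid-sec}, Theorem \ref{dichotomy-thm} and Corollary \ref{tilted-cor} in Section \ref{bricks-sec}, and Theorem \ref{tubular-thm} in Section \ref{moduli-sec}.

\section{Background on families of modules}\label{background-sec}

Varieties and curves are irreducible and reduced, except for the module varieties $\module(A,\dd)$ and their moduli spaces. ``Almost all'' means ``all but finitely many''. Two modules are \emph{orthogonal} if there are no non-zero maps between them in either direction. We put $D=\Hom_k(-,k)$.

A \emph{family of $A$-modules} over a variety $S$ is a vector bundle $V$ on $S$ together with an algebra homomorphism $A\to\End(V)$. Its members are the fibres $V_s$, $s\in S$. For any coherent sheaf $F$ on $S$, the spaces $H^i(V\otimes F)$ are $A$-modules.

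\subsection{Strictly wild algebras}
The path algebra of a wild acyclic quiver is strictly wild, and $A$ is strictly wild if and only if $A^{op}$ is (see \cite[Chapter XIX]{SS}). A fully faithful exact functor is injective on $\Ext^1$, since it reflects split sequences. The following form of Ringel's process of simplification \cite{Rin} is well known.

\begin{lemma}\label{simplification-lemma}
Let $Z,Y_1,\dots,Y_m$ be pairwise orthogonal bricks, and let $n_i\leq\dim\Ext^1_A(Z,Y_i)$. Let $\Sigma$ be the quiver with vertices $0,\dots,m$ and $n_i$ arrows from $0$ to $i$. Then there is a fully faithful exact functor $\rep(\Sigma)\to\module(A)$. In particular, $A$ is strictly wild if some $n_i$ is at least three, or if five of the $n_i$ are non-zero.
\end{lemma}

\begin{proof}
Choose derivations $\delta_\alpha:A\to\Hom_k(Z,Y_i)$, one for each arrow $\alpha:0\to i$, representing linearly independent extension classes. Send a representation $U$ to the extension of $Z\otimes U(0)$ by $\bigoplus_iY_i\otimes U(i)$ defined by $\sum_\alpha\delta_\alpha\otimes U(\alpha)$. This functor is exact. By orthogonality, a morphism between two such extensions induces linear maps on the spaces $U(i)$ and is determined by them. By the independence of the classes, the collections of linear maps that arise are exactly the morphisms of representations.
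\end{proof}

\subsection{General members of a family}
Let $V$ be a family over a curve with function field $K$. Its generic fibre $G$ is an $A\otimes K$-module, which we also regard as an infinite-dimensional $A$-module. For a fixed module $M$, the dimensions of $\Ext^i_A(M,V_\lambda)$ and $\Ext^i_A(V_\lambda,M)$ are constant for almost all $\lambda$, and the first of them is then $\dim_K\Ext^i_A(M,G)$. To see this, use a projective or an injective resolution of $M$.

We call $V$ \emph{generically orthogonal} if, after removing finitely many points of the curve, its members are pairwise orthogonal bricks.

\begin{lemma}\label{KS-lemma}
Let $V$ be generically orthogonal. For almost all $\lambda$, the self-extension $V/\mathfrak m_\lambda^2V$ of $V_\lambda$ does not split.
\end{lemma}

\begin{proof}
Trivializing $V$ on a smooth open subset $U$ gives a morphism $\gamma:U\to\module(A,\dd)$. The image of $\GL(\dd)\times U\to\module(A,\dd)$ has dimension $\dim\PGL(\dd)+1$. By generic smoothness and equivariance, the differential has this rank at $(1,\lambda)$ for almost all $\lambda$. Then the derivative of $\gamma$ at $\lambda$ is not tangent to the orbit of $\gamma(\lambda)$, which means that the corresponding self-extension is not split.
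\end{proof}

For a brick $M$, the next lemma is the five-subspace argument that appears, for instance, in \cite[Proposition 3.2]{MP1}. We need it for arbitrary modules.

\begin{lemma}\label{perp-lemma}
Assume that $A$ is not strictly wild, and let $V$ be generically orthogonal. If a module $M$ is orthogonal to almost all $V_\lambda$, then
$$
\Ext^1_A(M,V_\lambda)=0=\Ext^1_A(V_\lambda,M)\quad\text{for almost all }\lambda.
$$
In particular, $\Hom_A(V_\lambda,G)=0=\Ext^1_A(V_\lambda,G)$ for almost all $\lambda$.
\end{lemma}

\begin{proof}
We use induction on $\dim M$, and may assume $M\neq0$. Suppose that $M$ is a brick. If one of the two spaces were non-zero for infinitely many $\lambda$, then Lemma \ref{simplification-lemma} or its dual, applied to $M$ and five of the $V_\lambda$, would make $A$ strictly wild.

Otherwise $M$ has a non-zero endomorphism with non-zero kernel $M'$. Its image $M''$ is both a submodule and a quotient of $M$, so it satisfies the hypothesis, and hence the conclusion. For almost all $\lambda$ we have $\Hom_A(V_\lambda,M')=0$ and an exact sequence
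$$
0=\Hom_A(M,V_\lambda)\to\Hom_A(M',V_\lambda)\to\Ext^1_A(M'',V_\lambda)=0.
$$
So $M'$ also satisfies the hypothesis, and hence the conclusion. The conclusion for $M$ follows from the sequence $0\to M'\to M\to M''\to0$.

For the last assertion, take $M=V_\lambda$.
\end{proof}

\subsection{Models over curves}
Let $K$ be the function field of a curve over $k$. Every $\PGL(\dd)$-torsor over $K$ is trivial, because $H^1(K,\PGL(\dd))$ embeds in the Brauer group of $K$, which vanishes by Tsen's theorem. Also, $\GL(\dd)(K)\to\PGL(\dd)(K)$ is surjective.

\begin{lemma}\label{descent-lemma}
Let $J$ be a family over a smooth projective curve $T$. Assume that almost all of its members are bricks, and that each isomorphism class occurs only finitely often. Then there are a non-constant morphism $\pi:T\to C'$ to a smooth projective curve, and a family of pairwise non-isomorphic bricks over a non-empty open subset of $C'$, whose pull-back is isomorphic to $J$ over a non-empty open subset of $T$.
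\end{lemma}

\begin{proof}
Trivialize $J$ on an open subset, and let $Z\subseteq\module(A,\dd)$ be the closure of the union of the orbits of its members. Then $Z$ is irreducible of dimension $\dim\PGL(\dd)+1$. By Rosenlicht's theorem, an invariant open set of bricks in $Z$ has a geometric quotient, which is a curve. Let $C'$ be its smooth projective model, and $\pi$ the induced map. Stabilizers of bricks in $\PGL(\dd)$ are trivial, so the quotient map is generically a torsor. It therefore has a rational section, and this gives the required family.
\end{proof}

A family over an open subset of a smooth curve extends to the whole curve once we choose an $A$-stable lattice in its generic fibre at each missing point. We will choose lattices as follows.

\begin{lemma}\label{lattice-lemma}
Let $\OO\subseteq\OO'$ be the local rings at corresponding points of a non-constant morphism of smooth curves, with fraction fields $K\subseteq K'$. Let $G$ be an $A\otimes K$-module of finite dimension over $K$, and let $\Lambda'$ be an $A$-stable $\OO'$-lattice in $G\otimes_KK'$. Then $\Lambda=G\cap\Lambda'$ is an $A$-stable $\OO$-lattice in $G$. Its reduction embeds in an iterated extension of copies of the reduction of $\Lambda'$.
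\end{lemma}

\begin{proof}
Let $u$ be a uniformizer of $\OO$ and $\Lambda_0$ any lattice in $G$. For large $n$, the lattice $\Lambda'$ lies between $u^n\Lambda_0\otimes\OO'$ and $u^{-n}\Lambda_0\otimes\OO'$, so $\Lambda$ is a lattice. Since $\Lambda\cap u\Lambda'=u\Lambda$, the module $\Lambda/u\Lambda$ embeds in $\Lambda'/u\Lambda'$. Filter the latter by the powers of the maximal ideal of $\OO'$.
\end{proof}

\section{Rigidity of families over curves}\label{rigid-sec}

In this section $\XX$ is either a projective curve or a weighted projective line \cite{GL}, regarded as a smooth stack. Families over $\XX$ are defined as before. An \emph{ordinary} point is a smooth point of weight one, and the letter $\lambda$ always denotes such a point. In both cases $\XX$ has a dualizing sheaf $\omega$, which is torsion-free of rank one, and
$$
DH^1(E)\simeq\Hom_\XX(E,\omega)
$$
for every coherent sheaf $E$.

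\begin{definition}\label{good-def}
A family $V$ over $\XX$ is \emph{good} if, for almost all $\lambda$, the module $V_\lambda$ is a brick and
$$
\Hom_A(V_\lambda,H^0(V\otimes S))=0
$$
for every simple sheaf $S$ that is not supported at $\lambda$.
\end{definition}

If $\XX$ has no weighted points, the modules $H^0(V\otimes S)$ are just the fibres of $V$. A good family is generically orthogonal.

\subsection{Principal parts}
Let $F$ be a torsion-free coherent sheaf on $\XX$. We write $F(\lambda)_\lambda$ for the fibre of $F(\lambda)$ at $\lambda$. The sequence
$$
0\to V\otimes F\to V\otimes F(\lambda)\to V_\lambda\otimes F(\lambda)_\lambda\to0
$$
has a connecting homomorphism $\partial$, which is $A$-linear. Define
$$
\partial_\lambda:F(\lambda)_\lambda\to\Hom_A(V_\lambda,H^1(V\otimes F)),\qquad \partial_\lambda(f)(v)=\partial(v\otimes f).
$$

\begin{proposition}\label{parts-prop}
Assume that $A$ is not strictly wild and that $V$ is good. For almost all $\lambda$,
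$$
\Ext^1_A(V_\lambda,H^0(V\otimes F))\simeq\ker\partial_\lambda.
$$
If $H^0(V\otimes F)=0$, then $\partial_\lambda$ is an isomorphism for almost all $\lambda$.
\end{proposition}

\begin{proof}
Let $K$ be the function field of $\XX$, and let $G$ and $F_K$ be the generic fibres of $V$ and $F$. Let $F_\infty$ be the union of the sheaves $F(E)$ over all effective Cartier divisors $E$. Then $H^0(V\otimes F_\infty)=G\otimes_KF_K$ and $H^1(V\otimes F_\infty)=0$. We obtain an exact sequence of possibly infinite-dimensional $A$-modules
$$
0\to H^0(V\otimes F)\to G\otimes_KF_K\to\Pi\to H^1(V\otimes F)\to0,
$$
where $\Pi=H^0(V\otimes(F_\infty/F))$. Let $\Pi'\subseteq\Pi$ be the image of $G\otimes_KF_K$.

Choose $\lambda$ so that Definition \ref{good-def}, Lemma \ref{KS-lemma} and the last assertion of Lemma \ref{perp-lemma} apply. Since $G\otimes_KF_K$ is a finite direct sum of copies of $G$,
$$
\Ext^1_A(V_\lambda,H^0(V\otimes F))\simeq\Hom_A(V_\lambda,\Pi').
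$$
There is also an exact sequence
\begin{multline*}
0\to\Hom_A(V_\lambda,\Pi')\to\Hom_A(V_\lambda,\Pi)\\
\to\Hom_A(V_\lambda,H^1(V\otimes F))\to\Ext^1_A(V_\lambda,\Pi').
\end{multline*}
If $H^0(V\otimes F)=0$, then $\Pi'\simeq G\otimes_KF_K$, so the first and last terms vanish. It remains to identify the middle map with $\partial_\lambda$.

The module $\Pi$ is the direct sum of its parts $\Pi_x$ supported at the points $x$ of $\XX$. Each $\Pi_x$ is a union of modules filtered by the $H^0(V\otimes S)$, with $S$ simple and supported at $x$. As $V$ is good, $\Hom_A(V_\lambda,\Pi_x)=0$ for $x\neq\lambda$.

The module $\Pi_\lambda$ is a sum of $\rk F$ copies of $G/\Lambda$, where $\Lambda$ is the stalk of $V$ at $\lambda$. Let $u$ be a uniformizer at $\lambda$. Take a non-zero map $V_\lambda\to G/\Lambda$, and let $n$ be minimal such that its image lies in $u^{-n}\Lambda/\Lambda$. If $n\geq2$, we get a map
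$$
V_\lambda\to u^{-n}\Lambda/u^{-n+2}\Lambda\simeq\Lambda/u^2\Lambda
$$
whose composition with the projection to $V_\lambda$ is non-zero, hence invertible. This contradicts Lemma \ref{KS-lemma}. So $n=1$, and
$$
\Hom_A(V_\lambda,\Pi)=\Hom_A(V_\lambda,V_\lambda\otimes F(\lambda)_\lambda)=F(\lambda)_\lambda.
$$
Under this identification the middle map is $\partial_\lambda$, by the naturality of connecting homomorphisms.
\end{proof}

\subsection{Higgs fields}
We can now prove the vanishing theorem.

\begin{proof}[Proof of Theorem \ref{rigid-thm}]
The space $\Ext^1_\XX(V,V)=H^1(V\otimes V^\vee)$ is dual to $\Hom_\XX(V^\vee,V^\vee\otimes\omega)$. Suppose that there is a non-zero map $V^\vee\to V^\vee\otimes\omega$, and let $F$ be its image. Then $F$ is torsion-free, and the $A$-module
$$
L=H^0(V\otimes F)=\Hom_\XX(V^\vee,F)
$$
is non-zero.

\emph{Step 1: $\Ext^1_A(V_\lambda,L)=0$ for almost all $\lambda$.} The inclusion $F\subseteq V^\vee\otimes\omega$ gives a map of sheaves $V\otimes F\to\omega$, and hence a commutative square of vector spaces
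$$
\begin{array}{ccc}
V_\lambda\otimes F(\lambda)_\lambda&\stackrel{\partial}{\longrightarrow}&H^1(V\otimes F)\\
\downarrow&&\downarrow\\
\omega(\lambda)_\lambda&\longrightarrow&H^1(\omega).
\end{array}
$$
By duality, $H^1(\omega)\neq0$ and $H^1(\omega(\lambda))=0$. So the bottom map is surjective, and it is bijective because its source is one-dimensional.

For almost all $\lambda$, the inclusion $F\subseteq V^\vee\otimes\omega$ is injective on the fibre at $\lambda$. For each non-zero $f\in F(\lambda)_\lambda$ there is then a vector $v\in V_\lambda$ such that $v\otimes f$ has non-zero image under the left map. The square shows that $\partial(v\otimes f)\neq0$. Thus $\partial_\lambda$ is injective, and Proposition \ref{parts-prop} proves the claim.

\emph{Step 2.} Since $V\otimes F$ is torsion-free and $L$ is finite-dimensional, there are general points $\lambda_1,\dots,\lambda_m$ for which the evaluation map
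$$
L\to E:=\bigoplus_{i=1}^mV_{\lambda_i}\otimes F_{\lambda_i}
$$
is injective. Put $M=E/L$. For almost all $\lambda$, the module $E$ is orthogonal to $V_\lambda$. Hence $\Hom_A(M,V_\lambda)=0$, and $\Hom_A(V_\lambda,M)$ embeds in $\Ext^1_A(V_\lambda,L)=0$.

Lemma \ref{perp-lemma} now gives $\Ext^1_A(M,V_\lambda)=0$ for almost all $\lambda$. From the exact sequence
$$
\Hom_A(E,V_\lambda)\to\Hom_A(L,V_\lambda)\to\Ext^1_A(M,V_\lambda)
$$
we conclude that $\Hom_A(L,V_\lambda)=0$. But the evaluation map $L\to V_\lambda\otimes F_\lambda$ is $A$-linear, and it is non-zero for almost all $\lambda$. This is a contradiction.
\end{proof}

\begin{corollary}\label{genus-cor}
If $A$ is not strictly wild and a projective curve $C$ carries a good family $V$, then $C\simeq\PP^1$.
\end{corollary}

\begin{proof}
The trace map splits the inclusion $\OO_C\to V\otimes V^\vee$, so $H^1(\OO_C)=0$. An integral projective curve of arithmetic genus zero is $\PP^1$.
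\end{proof}

\section{Complete families of bricks}\label{bricks-sec}

We first show that a complete family of bricks over a curve is automatically good. The difficulty is that its members are not assumed to be orthogonal. If there were many maps between them, the images of these maps would form a second family, and we will see that this one cannot exist.

\begin{proposition}\label{good-prop}
Assume that $A$ is not strictly wild. Every family $V$ of pairwise non-isomorphic bricks over a projective curve $C$ is good.
\end{proposition}

\begin{proof}
Let $\widetilde C$ be the normalization of $C$, and write $V$ also for the pull-back of the family. Only finitely many pairs of distinct points of $\widetilde C$ have isomorphic fibres. Consider the closed set
$$
Z=\{(\lambda,\mu)\in\widetilde C\times\widetilde C\mid\Hom_A(V_\lambda,V_\mu)\neq0\}.
$$
It contains the diagonal $\Delta$.

\emph{Step 1: an irreducible closed set $\Gamma\subseteq Z$ of positive dimension that meets $\Delta$ is equal to $\Delta$.} Let $(\lambda,\lambda)\in\Gamma$. The Hom space at this point is one-dimensional. By semicontinuity, the Hom spaces form a line bundle on a neighbourhood of this point in $\Gamma$. A local generator is an isomorphism at $(\lambda,\lambda)$, and hence on a dense open subset of $\Gamma$. Therefore $\Gamma=\Delta$.

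It follows that $\dim Z=1$, and that $Z$ contains no fibre of either projection. If $\Delta$ is the only curve in $Z$, then $V$ is good and we are done. Suppose that $Z$ contains another curve.

\emph{Step 2: a family of images.} Let $e$ be the least positive integer such that infinitely many pairs $(\lambda,\mu)\notin\Delta$ admit a homomorphism $V_\lambda\to V_\mu$ of rank $e$. Then $e<\rk V$. In the variety of triples $(\lambda,\mu,\varphi)$ with $\varphi$ of rank $e$, choose a curve whose image in $Z$ is infinite. Let $T$ be its smooth projective model.

We obtain non-constant morphisms $a,b:T\to\widetilde C$ and, over a dense open subset $T^0$, a homomorphism $a^*V\to b^*V$ of constant rank $e$. Its image extends to an $A$-stable subbundle $J\subseteq b^*V$. Thus $J_t$ is a submodule of $V_{b(t)}$ for all $t\in T$, and a quotient of $V_{a(t)}$ for all $t\in T^0$.

For $t\in T^0$ and $t'\in T$, a non-zero map $J_t\to J_{t'}$ gives a map $V_{a(t)}\to V_{b(t')}$ of the same rank. This rank is less than $\rk V$, and all members of $V$ are bricks. We draw three conclusions.
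\begin{enumerate}
\item[(i)] If $t\in T^0$ and $\Hom_A(J_t,J_{t'})\neq0$, then $(a(t),b(t'))\in Z\setminus\Delta$.
\item[(ii)] For each $t'\in T$, we have $\Hom_A(J_t,J_{t'})=0$ for almost all $t$. Indeed, $Z$ does not contain $\widetilde C\times\{b(t')\}$.
\item[(iii)] For almost all pairs $(t,t')\in T^0\times T$, every non-zero map $J_t\to J_{t'}$ is an isomorphism. This follows from the minimality of $e$, because $a\times b$ is finite.
\end{enumerate}

\emph{Step 3: the images are parametrized by $\PP^1$.} By (ii) and (iii), Lemma \ref{descent-lemma} applies to $J$. Let $\pi:T\to C'$ be the resulting morphism. Using Lemma \ref{lattice-lemma}, extend the resulting family to a family $W$ over all of $C'$. Then $W_{\pi(t)}\simeq J_t$ for almost all $t$, and every $W_{s'}$ embeds in an iterated extension of copies of some $J_{t'}$.

Consider the closed set $Z'\subseteq C'\times C'$ of pairs $(s,s')$ with $\Hom_A(W_s,W_{s'})\neq0$. By (ii), it contains no curve $C'\times\{s'\}$, so it has dimension one. If a curve in $Z'$ dominates both factors, then $W_s\simeq W_{s'}$ at its general point by (iii), so that curve is the diagonal. Hence $Z'$ consists of the diagonal, finitely many curves $\{s\}\times C'$, and finitely many points. This means that $W$ is good. By Corollary \ref{genus-cor}, $C'\simeq\PP^1$.

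\emph{Step 4.} The diagonal of $\PP^1\times\PP^1$ is an ample divisor. Since $\pi\times\pi$ is finite, its preimage in $T\times T$ is ample too. Some irreducible component $\Gamma_0$ of this preimage therefore meets the curve $(a\times b)^{-1}(\Delta)$.

The curve $\Gamma_0$ dominates both factors, and at its general point
$$
J_t\simeq W_{\pi(t)}=W_{\pi(t')}\simeq J_{t'}.
$$
By (i), $(a\times b)(\Gamma_0)$ is a curve in $Z$ different from $\Delta$. It meets $\Delta$, which contradicts Step 1.
\end{proof}

We will use the fact that a projective variety of dimension at least two contains a curve of positive geometric genus meeting any given non-empty open set. Indeed, choose a surface in it that meets the open set, and take the image of a general hypersurface section of large degree on a resolution of that surface.

\begin{proof}[Proof of Theorem \ref{dichotomy-thm}]
Assume (1). By Proposition \ref{good-prop} and Corollary \ref{genus-cor}, a projective curve that parametrizes bricks is $\PP^1$. A projective variety of dimension at least two contains curves other than $\PP^1$, so it cannot parametrize bricks. This proves (2). Clearly (2) implies (3), (4) and (5).

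Now assume that $A$ is strictly wild, and let $n\geq1$. Embed the representations of the Kronecker quiver with $n+1$ arrows in $\module(A)$. The images of the two simple representations are orthogonal bricks $Y,Z$ with $\dim\Ext^1_A(Z,Y)\geq n+1$. Choose derivations $\delta_0,\dots,\delta_n$ representing independent classes, and let $x_0,\dots,x_n$ be coordinates on $\PP^n$. Then $\sum x_i\delta_i$ defines an action of $A$ on $(Y\otimes\OO(1))\oplus(Z\otimes\OO)$. By Lemma \ref{simplification-lemma}, the fibres are pairwise non-isomorphic bricks. Restricting to subvarieties, we see that every projective variety parametrizes bricks. So (3), (4) and (5) all fail.

Finally, assume (1) and let $V$ be a family of pairwise non-isomorphic bricks over $\PP^1$. It is good, so $\Ext^1_{\PP^1}(V,V)=0$. Therefore
$$
V\simeq(P\otimes\OO(m+1))\oplus(R\otimes\OO(m))
$$
for an integer $m$ and vector spaces $P,R$. Every endomorphism of this bundle is block triangular. Its diagonal blocks are constant, and its remaining block is linear in the coordinates $s,t$. So $P$ and $R$ are $A$-modules, and $V_{[s:t]}$ is an extension of $R$ by $P$ with class of the form $s\xi+t\eta$.
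\end{proof}

\begin{proof}[Proof of Corollary \ref{tilted-cor}]
A tame algebra is not strictly wild \cite{Dro}. A wild algebra in either class has a convex subcategory that is concealed of wild type. For tilted algebras this follows from \cite{Ker, Str}, as explained in \cite[Section 4]{Chi}; for strongly simply connected algebras it is \cite[Corollary 1]{BPS}. Concealed algebras of wild type are strictly wild \cite[Chapter XIX]{SS}, and the modules over a convex subcategory form a full exact subcategory of $\module(A)$.
\end{proof}

\section{Moduli spaces and weighted projective lines}\label{moduli-sec}

Recall from \cite{K} that a module $M$ is \emph{$\theta$-semi-stable} if $\theta(M)=0$ and $\theta(M')\leq0$ for all submodules $M'$. These modules form an abelian category closed under extensions, and its simple objects are the \emph{$\theta$-stable} modules. The projective moduli space $\M(A,\dd)^{ss}_\theta$ is a good quotient of $\module(A,\dd)^{ss}_\theta$ by $\PGL(\dd)$. Over the stable locus, the quotient map is a torsor.

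Throughout this section, $A$ is not strictly wild and $Y$ is as in Theorem \ref{tubular-thm}.

\subsection{The weighted line of a curve of stable modules}
The existence statement in the next lemma is semi-stable reduction in the sense of Langton \cite{Lan}. We include a short argument.

\begin{lemma}\label{reduction-lemma}
The variety $Y$ is a curve with normalization $\PP^1$. There is a family $W$ of $\theta$-semi-stable modules over $\PP^1$ whose classifying morphism is the normalization map.
\end{lemma}

\begin{proof}
Suppose first that $Y$ is a curve, and let $C$ be its normalization. By Tsen's theorem there is a family of stable modules over a dense open set $U\subseteq C$ that induces the given map to the moduli space. Let $G$ be its generic fibre.

Fix $x\in C\setminus U$. The base change of the quotient map to $C$ is again a good quotient, so it takes closed invariant sets to closed sets. Hence the closure of the preimage of $U$ contains a point over $x$. Choose a curve in this closure that passes through that point and meets the preimage of $U$, and normalize it. We obtain a finite extension $K'$ of $k(C)$ and, at a place over $x$, an $A$-stable lattice in $G\otimes K'$ with semi-stable reduction.

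Lemma \ref{lattice-lemma} gives a lattice in $G$ whose reduction is a submodule of a semi-stable module. This reduction has dimension vector $\dd$, so it is semi-stable too. Doing this for each $x\in C\setminus U$ yields a semi-stable family $W$ over $C$. Its classifying morphism agrees with the normalization map on $U$, and hence everywhere.

If $W_\lambda$ is stable, a non-zero map $W_\lambda\to W_\mu$ is injective, and therefore an isomorphism. For almost all $\lambda$ this forces $\mu=\lambda$. So $W$ is good, and $C\simeq\PP^1$ by Corollary \ref{genus-cor}.

If $Y$ had dimension at least two, it would contain a curve of positive geometric genus meeting the stable locus. We have just excluded this.
\end{proof}

Let $\rho:\XX\to\PP^1$ be the weighted projective line with weight $p(x)$ at each point $x$. We also write $x$ for the reduced divisor of $\XX$ over $x$, and we put $\OO(c)=\rho^*\OO(1)$. The functor $\rho_*$ is exact. A vector bundle $E$ on $\XX$ determines, at each $x$, a chain
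$$
\rho_*E\supseteq\rho_*(E(-x))\supseteq\dots\supseteq\rho_*(E(-p(x)x))=(\rho_*E)(-x).
$$
This gives an equivalence between vector bundles on $\XX$ and vector bundles on $\PP^1$ equipped with such chains, with morphisms that preserve the chains (see \cite{Len}).

For each $x$, choose a Jordan--H\"older filtration of $W_x$ in the category of semi-stable modules. It has length $p(x)$, and its preimage in $W$ is a chain of $A$-stable subsheaves. We thus obtain a family $V$ over $\XX$ with $\rho_*V=W$.

As $S$ runs through the $p(x)$ simple sheaves supported at $x$, the modules $H^0(V\otimes S)$ run through the stable factors of $W_x$. They are the weight spaces for the action of the stabilizer $\mu_{p(x)}$ on the fibre of $V$. The corresponding modules for $V^\vee$, which is a family of $A^{op}$-modules, are their duals. Non-isomorphic stable modules are orthogonal, so both $V$ and $V^\vee$ are good. In particular, Theorem \ref{rigid-thm} gives
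\begin{equation}\label{rigid-eq}
\Ext^1_\XX(V,V)=0.
\end{equation}

\subsection{Vector bundles as modules}
Consider the functor
$$
\Phi:\coh(\XX)\to\module(A),\qquad\Phi(E)=H^0(V\otimes E).
$$
Call a vector bundle $E$ \emph{regular} if $H^1(V\otimes E(-c))=0$. In that case $\rho_*(V\otimes E)$ is generated by its global sections, and $H^1(V\otimes E)=0$. Regular bundles are closed under extensions, and $\Phi$ is exact on short exact sequences of them. Every bundle becomes regular after twisting by $\OO(mc)$ with $m$ large.

The next result is in the spirit of the embedding of regular sheaves into Kronecker modules due to \'Alvarez-C\'onsul and King \cite{ACK}. Here the algebra is prescribed, and it may be much smaller than $\End(V)$.

\begin{proposition}\label{embedding-prop}
The functor $\Phi$ is fully faithful on regular bundles.
\end{proposition}

\begin{proof}
Let $E$ be regular, and put $F=E^\vee\otimes\omega$. By Serre duality, $H^0(V^\vee\otimes F)=0$ and $H^1(V^\vee\otimes F)\simeq D\Phi(E)$. Proposition \ref{parts-prop}, applied to $A^{op}$ and $V^\vee$, shows that
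$$
\dim\Hom_A(\Phi(E),V_\lambda)=\dim\Hom_{A^{op}}(DV_\lambda,D\Phi(E))=\rk E
$$
for almost all $\lambda$. Hence $\dim_K\Hom_A(\Phi(E),G)=\rk E$, where $K=k(\PP^1)$ and $G$ is the generic fibre of $V$.

Regard $\Phi(E)$ as a subspace of $G\otimes_KE_K$, which it spans over $K$. The $K$-linear map
$$
\Hom_K(E_K,K)\to\Hom_A(\Phi(E),G),\qquad\ell\mapsto(1\otimes\ell)|_{\Phi(E)},
$$
is therefore injective, and it is bijective by the dimension count. Consequently, for any bundle $E'$, each homomorphism $\Phi(E)\to\Phi(E')\subseteq G\otimes_KE'_K$ is the restriction of $1\otimes g$ for a unique $K$-linear map $g:E_K\to E'_K$.

It remains to show that $g$ has no poles. Since $\Phi(E)$ generates $\rho_*(V\otimes E)$, the map $1\otimes g$ takes $\rho_*(V\otimes E)$ into $\rho_*(V\otimes E')$. Near a point $x$, the bundle $V$ is a direct sum of line bundles $\OO(jx)$. Every residue class of $j$ modulo $p(x)$ occurs, because all the stable factors are non-zero. Thus $g$ takes $\rho_*(E(jx))$ into $\rho_*(E'(jx))$ for all $x$ and $j$. So $g$ is a morphism $E\to E'$.
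\end{proof}

\begin{proof}[Proof of Theorem \ref{tubular-thm}]
The first assertion is Lemma \ref{reduction-lemma}.

(a) Suppose that $\sum_x(1-1/p(x))>2$. The sheaf $\OO$ and the simple sheaves $S$ with $H^0(S)=0$ are pairwise orthogonal exceptional objects of the hereditary category $\coh(\XX)$. Their Ext-quiver is a star with one arm of length $p(x)-1$ for each weighted point $x$, and their extension closure is the category of representations of this star. By our assumption, the star is wild. So there is a fully faithful exact functor $\Psi:\rep(K_3)\to\coh(\XX)$, where $K_3$ is the Kronecker quiver with three arrows.

Sheaves of finite length form a uniserial category, in which $\Ext^1$ between two bricks has dimension at most one. Hence $\Psi$ sends at least one of the two simple representations to a sheaf of positive rank. It follows that $\Psi$ sends sincere bricks to indecomposable sheaves of positive rank, and these are vector bundles.

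Two general representations of $K_3$ of dimension vector $(2,2)$ are orthogonal bricks with a four-dimensional space of extensions. Apply $\Psi$ and twist. We obtain regular bundles $E,E'$ that are orthogonal bricks with $\dim\Ext^1_\XX(E,E')\geq4$. By Proposition \ref{embedding-prop}, the modules $\Phi(E),\Phi(E')$ are orthogonal bricks with $\dim\Ext^1_A(\Phi(E),\Phi(E'))\geq4$. Lemma \ref{simplification-lemma} then makes $A$ strictly wild, a contradiction.

(b) By \eqref{rigid-eq}, the bundle $V^\vee$ is rigid. We complete it to a tilting bundle by Bongartz's construction. Twist the canonical tilting bundle of \cite{GL} to obtain a tilting bundle $T_0$ with $\Ext^1_\XX(T_0,V^\vee)=0$. Form a universal extension
$$
0\to T_0\to T_1\to(V^\vee)^m\to0,
$$
so that $\Ext^1_\XX(V^\vee,T_1)=0$. Since $\coh(\XX)$ is hereditary, the long exact sequences give $\Ext^1_\XX(T_1,V^\vee)=0$ and $\Ext^1_\XX(T_1,T_1)=0$. Also, $V^\vee\oplus T_1$ generates the derived category because $T_0$ does. Let $T$ be the basic tilting bundle with the same indecomposable summands, and put $B=\End(T)^{op}$.

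By \cite{LM1, LM2}, the endomorphism algebra of a tilting bundle is tame concealed if $\sum_x(1-1/p(x))<2$, and tubular if this sum is $2$. Moreover, $\Hom_\XX(T,-)$ takes the sheaves of finite length to a separating family of stable tubes of ranks $p(x)$, and the simple sheaves to the modules on the mouths.

Put $N=\Phi(T)=\Hom_\XX(V^\vee,T)$. This is an $A$-$B$-bimodule. Since $V^\vee$ is a direct sum of summands of $T$, it is projective over $B$, and composition gives an isomorphism
$$
N\otimes_B\Hom_\XX(T,E)\simeq\Phi(E)
$$
for every coherent sheaf $E$. Taking $E$ simple proves (b).

(c) In this case $\XX$ is tubular. For each rational number $q$, there are infinitely many pairwise non-isomorphic stable bundles of slope $q$ with the same class in $K_0(\XX)$ \cite{LM1}. They are pairwise orthogonal bricks, and their rank is at least the denominator of $q$. If $q$ is large, each such bundle $E$ is regular, because
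$$
DH^1(V\otimes E(-c))\simeq\Hom_\XX(E,V^\vee\otimes\omega(c))=0.
$$
By Proposition \ref{embedding-prop}, their images under $\Phi$ are pairwise orthogonal bricks. These have a common dimension $\chi(V\otimes E)$, which is at least $\rk V\cdot\rk E$. Letting the denominator of $q$ grow finishes the proof.
\end{proof}

\begin{remark}
Suppose that $A$ is not strictly wild and has only finitely many bricks of each sufficiently large dimension. Then part (c) rules out equality in (a), so every curve of stable $A$-modules comes from a tame concealed algebra.
\end{remark}

\end{document}
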